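# A short proof of the sharp existence theorem for $u_t=\Delta u^m+|x|^\sigma u^p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iagar, Latorre and Sánchez showed that, for $1<p<m$ and $\sigma>0$, the decay $|x|^{-\sigma/(p-1)}$ of the initial datum is the threshold for local solvability of $u_t=\Delta u^m+|x|^\sigma u^p$. We replace their existence proof by an explicit supersolution, and their non-existence proof by one differential inequality on a unit ball. Their non-existence proof assumes that the solution is bounded, and we remove this assumption with an explicit subsolution. We also show that a solution with critical decay can cease to exist while remaining bounded.

## 1. Introduction

Let $N\ge1$, $1<p<m$ and $\sigma>0$. Put $\gamma=\sigma/(p-1)$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. We consider

$$u_t=\Delta u^m+|x|^\sigma u^p\quad\text{in }Q_T=\mathbb R^N\times(0,T),\qquad u(\cdot,0)=u_0,\tag{1}$$

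where $u_0\ge0$ is bounded, continuous and not identically zero.

As in [ILS], a *solution* is a function $0\le u\in C(Q_T)$ such that

$$\begin{aligned}\int_\Omega u(t)\varphi(t)-\int_\Omega u_0\varphi(0)={}&\int_0^t\!\!\int_\Omega\big(u\varphi_s+u^m\Delta\varphi+|x|^\sigma u^p\varphi\big)\\&-\int_0^t\!\!\int_{\partial\Omega}u^m\partial_n\varphi\end{aligned}\tag{2}$$

for all $t\in(0,T)$, all smooth bounded domains $\Omega$, and all $\varphi\in C^{2,1}(\overline\Omega\times[0,T))$ vanishing on $\partial\Omega$.

We prove the main theorem of Iagar, Latorre and Sánchez [ILS, Theorem 1.2].

**Theorem 1.**

**(a)** *If $u_0(x)\le K|x|^{-\gamma}$ for some $K$ and all large $|x|$, then (1) has a bounded solution in $Q_T$ for some $T>0$.*

**(b)** *If $\ell:=\liminf_{|x|\to\infty}|x|^\gamma u_0(x)=\infty$, then (1) has no solution in $Q_T$ for any $T>0$.*

### Previous work

The only proof I know is the one in [ILS].

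For (a), it applies the existence theorem of Andreucci and DiBenedetto [AD, Theorem 3.1] to the equation with weight $(1+|x|)^\sigma$. The resulting solution serves as a supersolution in an approximation scheme taken from Suzuki [Su]. The unbounded weight is thus handled by the a priori estimates of [AD].

For (b), it adapts the method of Baras and Kersner [BK] for $m=1$. The steps are an optimization in $u$, a space-time test function, Minkowski's inequality and a rescaling on annuli. The argument begins by assuming that $u$ is bounded in $Q_T$, although the definition of a solution does not require this.

Iagar and Laurençot [IL] later proved non-existence for $p>\max\{1,m\}$ by weighted integral estimates. These absorb the diffusion into the source and need $p>m$. They refer to [ILS] for $p<m$, and to [AD] for existence. The recent paper [FIS] also takes its well-posedness theory from [ILS].

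### What is new

1. **Existence (Section 2).** The theory of [AD] is replaced by a two-line check that $A(1+t/T)\langle x\rangle^{-\gamma}$ is a supersolution. The remaining inputs are classical parabolic theory and the interior continuity theorem that [ILS] also uses.

2. **Non-existence (Section 3).** The Baras–Kersner computation is replaced by Kaplan's eigenfunction argument [Ka] on a distant unit ball.

   These two sections give everything that the proof in [ILS] establishes.

3. **Unbounded solutions (Section 4).** We prove (b) for every solution in the sense of (2), with no growth condition. The earlier proof does not cover this case.

Section 5 gives two consequences for the blow-up theorem of [ILS]. We do not revisit the theorems of [ILS] on uniqueness and supports. No result of [ILS] or [AD] is used in the proofs.

## 2. Existence

We use two standard local facts.

**(F1) Classical solvability** ([LSU, Ch. V, §6]; see also [V, Ch. 3]). Let $B$ be a ball and $0<g\in C^\infty(\overline B)$. Let $U$ be a smooth supersolution of the equation on $\overline B\times[0,T]$ with $U\ge g$. Then the equation has a classical solution $v$ in $B\times(0,T]$, continuous on the closure and equal to $g$ on the parabolic boundary, with $\min g\le v\le U$.

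This is the uniformly parabolic theory. One modifies the nonlinearities outside $[\min g,\max U]$, and the maximum principle keeps the solution in that interval.

**(F2) Interior continuity** ([D], [Sa]). In a cylinder, a uniformly bounded family of positive classical solutions of $v_t-\Delta v^m=f$, with uniformly bounded right-hand sides, is equicontinuous on compact subsets.

**Proof of Theorem 1(a).** *The supersolution.* For each real $s$, differentiation gives

$$|\nabla\langle x\rangle^s|+|\Delta\langle x\rangle^s|\le C(N,s)\langle x\rangle^s.\tag{3}$$

Hence $\rho=\langle x\rangle^{-\gamma}\le1$ satisfies $\Delta\rho^m\le C\rho$ and $|x|^\sigma\rho^p\le\rho$. Choose $A$ with $u_0\le A\rho$, and set

$$U=A\Big(1+\frac tT\Big)\rho,\qquad T=\frac{A}{C(2A)^m+(2A)^p}.$$

For $0\le t\le T$,

$$\Delta U^m+|x|^\sigma U^p\le\big(C(2A)^m+(2A)^p\big)\rho=U_t.$$

*Approximation.* On $\overline{B(0,n)}$ choose a smooth $g_n$ with $0<g_n\le U(\cdot,0)$ and $|g_n-u_0|\le1/n$. Since $U$ is nondecreasing in $t$, (F1) gives classical solutions $0<u_n\le U$ with data $g_n$. By (F2), a subsequence converges locally uniformly in $Q_T$ to a continuous $u$ with $0\le u\le U$. Identity (2) passes to the limit by dominated convergence. ∎

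## 3. Non-existence of bounded solutions

**Proof of Theorem 1(b) for bounded $u$.** Suppose that $u\le M$ in $Q_T$, with $T<\infty$. For large $|z|$, let $\phi>0$ be the first Dirichlet eigenfunction of $-\Delta$ on $B=B(z,1)$, normalized by $\int_B\phi=1$. Its eigenvalue $\lambda$ does not depend on $z$. Put $\nu=\lambda M^{m-1}$ and $y(t)=\int_Bu(t)\phi$, so that $y(0)>0$.

Take $\varphi=\phi$ in (2). Since $\partial_n\phi\le0$ and $u^m\le M^{m-1}u$, Jensen's inequality gives

$$y'\ge-\nu y+(|z|-1)^\sigma y^p.$$

So $Y=e^{\nu t}y$ satisfies $Y'\ge e^{-(p-1)\nu T}(|z|-1)^\sigma Y^p$. Integrating $Y^{-p}Y'$ over $(0,T)$, we get

$$(|z|-1)^\gamma\,y(0)\le e^{\nu T}\big((p-1)T\big)^{-1/(p-1)}.$$

The right side does not depend on $z$. The left side tends to infinity with $|z|$, because $y(0)\ge\inf_Bu_0$ and $\ell=\infty$. This is a contradiction. ∎

## 4. Removing the boundedness assumption

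The source makes $u$ very large on a large distant ball, and diffusion then carries these values to the origin almost at once. This will contradict the continuity of $u$ there.

A *subsolution* on a cylinder is defined by (2) with "$\le$", for $\varphi\ge0$, starting from the initial time of the cylinder. Nonnegative solutions of the porous medium equation $v_t=\Delta v^m$ are subsolutions. We use the standard comparison principle on a ball, whose proof is recalled in the Appendix.

**(F3) Comparison.** Let $w\ge0$ be a subsolution and $u$ a solution, both bounded on $\overline B\times[t_0,t_1]$ and continuous for $t>t_0$. If $w\le u$ on the parabolic boundary, then $w\le u$ in the cylinder.

Call $u$ *locally bounded* if it is bounded on compact subsets of $\mathbb R^N\times[0,T)$. This is a condition only near $t=0$, and it does not restrict growth as $|x|\to\infty$. Put

$$\beta=\frac2{m-p},\qquad k=(p-1)\beta,\qquad q=\frac m{p-1},\qquad C_0=qk(4k+4+2N).$$

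**Lemma 2.** *For each $\Lambda>1$ there are $\theta,c>0$, depending only on $\Lambda,N,m,p$, with the following property. Let $u$ be a solution in $Q_T$ and let $0\le t_0<\tau$. If $t_0=0$, assume that $u$ is locally bounded. Let $|z|>R>0$, $a>0$ and $\mu=(|z|-R)^\sigma-C_0$. Suppose that*

$$u(\cdot,t_0)\ge a\ \text{ on }B(z,R),\qquad(p-1)\mu(\tau-t_0)a^{p-1}\ge1.\tag{4}$$

*If $\tau+\theta R^{-k}<T$, then*

$$u(x,\tau+\theta R^{-k})\ge cR^\beta\qquad\text{for }|x-z|\le\Lambda R.$$

**Proof.** *Growth.* On $B=B(z,R)$, for $t_0\le t\le\tau$, define

$$d=\frac{R^2-|x-z|^2}{R},\qquad v=d^{-k}+(p-1)\mu(\tau-t),\qquad w=v^{-1/(p-1)}.$$

Here $d^{-k}$ is the usual Keller–Osserman barrier [Ke, O]. By construction,

$$w_t=\mu w^p,\qquad w\le w(\cdot,\tau)=d^\beta.$$

Since $|\nabla d|\le2$, $\Delta d=-2N/R$ and $d\le R$, we have

$$\Delta v=k(k+1)d^{-k-2}|\nabla d|^2-kd^{-k-1}\Delta d\le\frac{C_0}{q}\,d^{-k-2}\le\frac{C_0}{q}\,v\,d^{-2}.$$

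The convexity of $s\mapsto s^{-q}$ and the bound $w^{m-p}\le d^2$ now give

$$-\Delta w^m\le qv^{-q-1}\Delta v\le C_0w^md^{-2}\le C_0w^p.$$

Therefore $w_t-\Delta w^m\le(\mu+C_0)w^p\le|x|^\sigma w^p$ in $B$.

The function $w^m=d^{m\beta}\big(1+(p-1)\mu(\tau-t)d^k\big)^{-q}$ is $C^2$ up to $\partial B$, because $m\beta>2$. So $w$ is a subsolution. It vanishes on $\partial B$, and $w(\cdot,t_0)\le a$ by (4). Thus (F3) yields

$$u(x,\tau)\ge R^\beta\big(1-|x-z|^2/R^2\big)_+^\beta.\tag{5}$$

*Spreading.* With $\alpha=1/(N(m-1)+2)$, take the Barenblatt solution of the porous medium equation [V, Ch. 4],

$$Z(y,s)=(1+s)^{-N\alpha}\Big(b-\frac{(m-1)\alpha}{2m}\,\frac{|y|^2}{(1+s)^{2\alpha}}\Big)_+^{1/(m-1)}.$$

Fix $b>0$ so small that $Z(y,0)\le(1-|y|^2)_+^\beta$. Then fix $\theta,c>0$ such that $Z(y,\theta)\ge c$ for $|y|\le\Lambda$.

Since $\beta+k=m\beta-2$, the function

$$R^\beta Z\big((x-z)/R,\;R^k(t-\tau)\big)$$

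also solves the porous medium equation. By (5) it lies below $u$ at time $\tau$. Apply (F3) on $[\tau,\tau+\theta R^{-k}]$, in a ball containing its support. ∎

**Proposition 3.** *If (1) has a locally bounded solution in $Q_T$, with $T<\infty$, then*

$$(p-1)\,T\,\ell^{\,p-1}\le1.$$

For bounded solutions, this inequality also follows from the computation in [ILS, §3].

**Proof.** Otherwise there are $0<\tau<T$, $0<\ell'<\ell$ and $\Lambda>1$ such that

$$(p-1)\,\tau\,(\ell')^{p-1}\Big(\frac{\Lambda-1}{\Lambda+1}\Big)^\sigma>1.$$

Take $|z|=\Lambda R$ and $a=\ell'((\Lambda+1)R)^{-\gamma}$. For all large $R$,

$$u_0\ge a\ \text{ on }B(z,R),\qquad(p-1)\mu\tau a^{p-1}>1.\tag{6}$$

Lemma 2 gives $u(0,\tau+\theta R^{-k})\ge cR^\beta$. Letting $R\to\infty$ contradicts the continuity of $u$ at $(0,\tau)$. ∎

This proves Theorem 1(b) for all locally bounded solutions.

### Solutions that are not locally bounded at $t=0$

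Read literally, the definition in [ILS] does not even require local boundedness at $t=0$. For this case alone we use an inequality of Aronson and Caffarelli [AC]. It states that a continuous solution $v\ge0$ of $v_t=\Delta v^m$ on $\mathbb R^N\times[0,t]$ satisfies

$$\int_{B(x,r)}v(\cdot,0)\le C_1\Big(r^N(r^2/t)^{1/(m-1)}+t^{N/2}v(x,t)^{1+N(m-1)/2}\Big)\tag{7}$$

for all $x$ and $r>0$, with $C_1=C_1(N,m)$.

Every solution $u$ of (1) inherits (7). Indeed, take $\eta\in C_c^\infty(B(x,r))$ with $0\le\eta\le1$. The porous medium solution starting from $\eta u(\cdot,s)$ at time $s>0$ is continuous and compactly supported [V, Ch. 9], so it stays below $u$ by (F3). Apply (7) to it on $[s,t]$, let $s\to0$ using (2), and let $\eta\uparrow1$.

Put $c_0=|B(0,1)|/(2C_1)$. If $u_0\ge a/c_0$ on $B(x,1)$, then (7) with $r^2=ta^{m-1}$ gives

$$u(x,t)\ge a\qquad\text{for }0<t<\min\{T,a^{1-m}\}.$$

Now let $\ell=\infty$ and repeat the proof of Proposition 3. For large $R$ we have $u_0\ge a/c_0$ on $B(z,R+1)$. The second inequality in (6) is strict, so (4) holds for some small $t_0>0$. Lemma 2 gives the same contradiction. Theorem 1(b) is now proved for every solution. ∎

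## 5. Two consequences

Theorem 1.4 of [ILS] asserts that, for data as in Theorem 1(a), the solution becomes unbounded in finite time. Its proof uses self-similar profiles obtained by phase-space analysis. Lemma 2 shows directly that the life span is finite.

**Corollary 4.** *For $u_0\not\equiv0$, problem (1) has no solution with $T=\infty$.*

**Proof.** Suppose that $u$ is such a solution. Choose $R_0$ with $R_0^\sigma\ge C_0+1$, and put $R_j=2^jR_0$, $z_j=2R_je_1$ and $B_j=B(z_j,R_j)$. Then $\mu\ge1$ for each $B_j$, and $B(z_j,4R_j)$ contains both $B_{j+1}$ and the origin.

By (2), $u(\cdot,s)\not\equiv0$ for small $s>0$. Comparison with a small Barenblatt solution gives $t_0,a_0>0$ with $u(\cdot,t_0)\ge a_0$ on $B_0$. Take $\theta,c$ from Lemma 2 with $\Lambda=4$, and set

$$t_{j+1}=t_j+\frac{a_j^{1-p}}{p-1}+\theta R_j^{-k},\qquad a_{j+1}=cR_j^\beta.$$

By Lemma 2 and induction, $u(\cdot,t_j)\ge a_j$ on $B_j\cup\{0\}$ for all $j\ge1$. The increments of $t_j$ are $O(2^{-jk})$, so $t_j$ has a finite limit. Since $u(0,t_j)\to\infty$, this contradicts continuity. ∎

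The solution need not become unbounded, however.

**Corollary 5.** *There is a datum as in Theorem 1(a) for which (1) has a solution $u\le1$ in $Q_1$ that does not extend to a solution in any $Q_T$ with $T>1$.*

**Proof.** For $0\le t\le1$ and a constant $H>0$, let

$$v=1+(p-1)(1-t)\big(H+\langle x\rangle^\sigma\big),\qquad V=v^{-1/(p-1)}\le1.$$

By (3), $|\nabla v|+|\Delta v|\le Cv$, with $C$ independent of $H$. Hence $\Delta V^m\le C'V^m\le C'V^p$, with $C'$ also independent of $H$. Choosing $H=C'$, we get

$$V_t=\big(H+\langle x\rangle^\sigma\big)V^p\ge\Delta V^m+|x|^\sigma V^p.$$

Take $u_0=V(\cdot,0)$. The approximation step of Section 2, with $V$ in place of $U$, gives a solution $u\le V\le1$ in $Q_1$. Moreover,

$$\lim_{|x|\to\infty}|x|^\gamma u_0(x)=(p-1)^{-1/(p-1)}.$$

Any extension of $u$ would be locally bounded, so Proposition 3 forces $T\le1$. ∎

Thus the constant in Proposition 3 is optimal. This solution satisfies $u\le((p-1)(1-t))^{-1/(p-1)}|x|^{-\gamma}$, so it belongs to the uniqueness class of [ILS]. The $L^\infty$ blow-up asserted in [ILS, Theorem 1.4] therefore fails for some data with exactly critical decay. The example says nothing against that assertion for compactly supported data.

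## Appendix: proof of (F3)

This is the usual duality argument; see [ACP].

Put $e=w-u$ and write $w^m-u^m=De$, with $D\ge0$ bounded. On the cylinder, $|x|^\sigma(w^p-u^p)\le Le_+$ for some constant $L$. Choose smooth $D_\varepsilon\ge\varepsilon$ with $\|D_\varepsilon-D\|_{L^2}=O(\varepsilon)$.

Fix $t\in(t_0,t_1]$ and $\chi\in C_c^\infty(B)$ with $0\le\chi\le1$. Let $\varphi$ be the smooth solution of the backward linear problem

$$\varphi_s+D_\varepsilon\Delta\varphi=0\ \text{ in }B\times(t_0,t),\qquad\varphi|_{\partial B}=0,\qquad\varphi(t)=\chi.$$

Then $0\le\varphi\le1$ and $\partial_n\varphi\le0$. Multiplying the equation by $\Delta\varphi$ and integrating gives $\varepsilon\|\Delta\varphi\|_{L^2}^2\le\frac12\|\nabla\chi\|_{L^2}^2$.

Subtract the weak formulations for $w$ and $u$. The initial and boundary terms are nonpositive, so

$$\int_Be(t)\chi\le\int_{t_0}^t\!\!\int_Be\,(D-D_\varepsilon)\Delta\varphi+L\int_{t_0}^t\!\!\int_Be_+.$$

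The first term on the right is $O(\varepsilon^{1/2})$. Let $\varepsilon\to0$ and take the supremum over $\chi$. This gives $\int_Be_+(t)\le L\int_{t_0}^t\int_Be_+$, and Gronwall's lemma yields $e_+=0$. ∎
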